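\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title{Necessary and Sufficient Conditions for Interpolation by Linear Operators with Several Quadratic Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interpolation conditions decide whether finitely many input-output pairs can be produced by an operator from a given class. We derive such conditions for linear operators that have several quadratic properties at once, such as strong monotonicity, cocoercivity and a Lipschitz bound. Imposing the conditions of the individual properties side by side is exact if and only if there are at most two irredundant properties. For any number of convex properties, an exact test is given by linear matrix inequalities with auxiliary variables. For arbitrary quadratic properties, a sequence of such tests characterizes approximate interpolation, with an explicit error bound. As an application, we characterize the exact worst case of GMRES on matrices with given bounds on the norm and the symmetric part.
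\end{abstract}

\begin{IEEEkeywords}
Interpolation conditions, performance estimation, monotone operators, quadratic matrix inequalities.
\end{IEEEkeywords}

\section{Introduction}

In control and optimization, an operator is often known only through a few inequalities and finitely many input-output pairs. One then has to decide whether some operator satisfying the inequalities explains the pairs. This question underlies model validation \cite{poolla} and data-driven control with quadratic matrix inequalities (QMIs) \cite{qmi}. It is also central to performance estimation \cite{drori,taylor}, where the pairs are the oracle calls of an algorithm. Necessary and sufficient conditions on their Gram matrix, called \emph{interpolation conditions}, turn worst-case analysis into an exact semidefinite program (SDP). Merely necessary conditions give only upper bounds.

Interpolation conditions are available for strongly monotone, for cocoercive and for Lipschitz operators. Most convergence results, however, assume several of these properties together. For nonlinear operators, Ryu et al.\ \cite{ryu} showed that the individual conditions cannot simply be combined, already for monotone Lipschitz operators. The absence of interpolation results for combined properties is pointed out in \cite{rubbens}. For linear operators, Bousselmi, Hendrickx and Glineur \cite{bhg} settled norm-bounded general and skew-symmetric matrices, and symmetric matrices with spectrum in an interval. Further classes specified by eigenvalues or singular values are treated in \cite{bdl}. These results do not cover nonsymmetric matrices that are both strongly monotone and Lipschitz, the basic model for quadratic games and nonsymmetric linear systems.

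We address the problem of combined properties for linear operators, and obtain the following results.
\begin{itemize}
\item We determine when the individual conditions may be combined. This is the case if and only if there are at most two irredundant properties (Theorem~\ref{t1}). In particular, it holds for strongly monotone Lipschitz matrices, in contrast with the nonlinear case.
\item We give exact conditions, as linear matrix inequalities (LMIs) with auxiliary variables, for every bounded class defined by an LMI (Theorem~\ref{t2}). This includes any number of convex quadratic properties, data on the transpose, and several coupled matrices.
\item For arbitrary quadratic properties, such as lower bounds on singular values, we characterize approximate interpolation by a sequence of LMIs. The $\ell$th one yields a matrix in the class with error $O(1/\ell)$ (Theorem~\ref{t3}).
\end{itemize}
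Some ingredients come from the extension theory of sectorial operators and from matrix convexity. We indicate them after each proof.

Section II fixes the classes under study. Section III treats the direct combination of conditions, and Section IV the exact test for convex classes. Nonconvex properties are added in Section V. Section VI contains the application to GMRES, and Section VII closes with the questions that remain.

\section{Preliminaries}

\subsection{Notation}
We write $\mathbb{S}^n$ for the real symmetric $n\times n$ matrices, and $P\geq0$ ($P>0$) if $P$ is positive semidefinite (definite). The Euclidean norm is $|\cdot|$, the spectral norm is $\|\cdot\|$, and $Z^\dagger$ is the Moore--Penrose inverse. For $M\in\mathbb{S}^2$ and $B\in\R^{2\times2}$, let $\ip{M}{B}=\tr(MB)$. An \emph{isometric copy} of a real matrix $Z$ is a real matrix $\tilde Z$, with any number of rows, such that $\tilde Z^\top\tilde Z=Z^\top Z$. For $\lambda\in\C$, put
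\[
V(\lambda)=\begin{bmatrix}1&\RE\lambda\\ \RE\lambda&|\lambda|^2\end{bmatrix},
\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
The positive definite matrices in $\mathbb{S}^2$ are exactly the positive multiples of the $V(\lambda)$ with $\lambda\notin\R$.

\subsection{Quadratic properties}
For $M=(m_{ij})\in\mathbb{S}^2$, real or complex vectors $x,y$, and real matrices $X,Y$, define
\begin{align*}
q_M(x,y)&=m_{11}|x|^2+2m_{12}\RE(x^*y)+m_{22}|y|^2,\\
Q_M(X,Y)&=m_{11}X^\top X+m_{12}(X^\top Y+Y^\top X)\\
&\quad+m_{22}Y^\top Y.
\end{align*}
Note that $q_M(1,\lambda)=\ip{M}{V(\lambda)}$. A family $\cM=\{M_1,\dots,M_k\}$ defines a class of real square matrices of all sizes,
\[
\cA(\cM)=\{A\mid Q_M(I,A)\geq0\ \text{for all } M\in\cM\}.
\]
For instance, the matrices
\[
\begin{bmatrix}L^2&0\\0&-1\end{bmatrix},\
\begin{bmatrix}-2\mu&1\\1&0\end{bmatrix},\
\begin{bmatrix}0&1\\1&-2\beta\end{bmatrix},\
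\begin{bmatrix}-\sigma^2&0\\0&1\end{bmatrix}
\]
express that $A$ is $L$-Lipschitz, is $\mu$-strongly monotone, is $\beta$-cocoercive, and has singular values at least $\sigma$. We call $M$ \emph{convex} if $m_{22}\leq0$.

Throughout, we assume that $\det M<0$ for all $M\in\cM$, and that $m_{22}<0$ for at least one of them. The second assumption gives a $\rho>0$ such that
\begin{equation}\label{rho}
q_M(x,y)\geq0\ \text{for all } M\in\cM\ \Longrightarrow\ |y|\leq\rho|x|.
\end{equation}

Let $\Omega=\{\lambda\in\C\mid q_M(1,\lambda)\geq0\text{ for all }M\in\cM\}$. The family is \emph{strictly feasible} if all these inequalities are strict at some $\lambda_0$, which can be taken with $\IM\lambda_0>0$. It is \emph{irredundant} if for each $i$ there is a $\lambda_i\notin\R$ with
\begin{equation}\label{irr}
\ip{M_i}{V(\lambda_i)}=0,\qquad \ip{M_j}{V(\lambda_i)}>0\quad(j\neq i).
\end{equation}
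We will use three elementary facts.

\begin{lemma}\label{lred}
A strictly feasible family has an irredundant subfamily whose inequalities $q_M(x,y)\geq0$ hold for the same real pairs $(x,y)$.
\end{lemma}
\begin{proof}
Delete members as long as $\Omega$ does not change. A member with $m_{22}<0$ remains, since otherwise the bounded set $\Omega$ would contain $\lambda_0+\mathrm{i}t$ for all $t\geq0$. Hence the pairs $(0,y)$ with $y\neq0$ remain excluded. For $x\neq0$, we have $q_M(x,y)=|x|^2q_M(1,\lambda)$ with $\lambda$ independent of $M$. The admissible pairs are thus unchanged.

For each remaining $M_i$, some $\lambda$ violates only the $i$th inequality. The open segment from $V(\lambda_0)$ to $V(\lambda)$ then contains a matrix $V(\lambda_i)>0$ satisfying \eqref{irr}.
\end{proof}

\begin{lemma}\label{lgraph}
Let $\mathbb{F}$ be $\R$ or $\C$. Let $\Gamma\subseteq\mathbb{F}^n\times\mathbb{F}^n$ be a subspace of dimension at least $n$ on which $q_M\geq0$ for all $M\in\cM$. Then $\Gamma$ is the graph of a matrix in $\mathbb{F}^{n\times n}$.
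\end{lemma}
\begin{proof}
By \eqref{rho}, the map $(x,y)\mapsto x$ is injective on $\Gamma$. It is therefore bijective.
\end{proof}

\begin{lemma}\label{ltr}
If $A\in\cA(\cM)$, then $A^\top\in\cA(\cM)$. If moreover $y=Ax$ and $q_M(x,y)=0$ for some $M\in\cM$, then $A^\top$ maps the first column of $[x\ \ y]MJ$ to the second.
\end{lemma}
\begin{proof}
If $m_{22}=0$, then $Q_M(I,A^\top)=Q_M(I,A)$. Otherwise $Q_M(I,A)=m_{22}(A-cI)^\top(A-cI)+dI$ for scalars $c,d$ depending only on $M$. The spectrum of this matrix is unchanged when $A$ is transposed. This proves the first claim.

Next, $Q_M(I,A)\geq0$ and $q_M(x,y)=0$ give $Q_M(I,A)x=0$. This reads $A^\top(m_{12}x+m_{22}y)=-(m_{11}x+m_{12}y)$, which is the second claim.
\end{proof}

\section{Interpolation Using the Direct Conditions}

Consider input-output pairs stored as the columns of real matrices $X$ and $Y$ with $n$ rows. In worst-case analysis the dimension is free and only inner products matter. We therefore adopt the following definition.

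\begin{definition}[Interpolability]
The data $(X,Y)$ are \emph{interpolable} in $\cA(\cM)$ if $A\tilde X=\tilde Y$ for some $A\in\cA(\cM)$ and some isometric copy $[\tilde X\ \ \tilde Y]$ of $[X\ \ Y]$.
\end{definition}

Since $Q_M(X,AX)=X^\top Q_M(I,A)X$, interpolable data satisfy the \emph{direct conditions}
\begin{equation}\label{direct}
Q_M(X,Y)\geq0\quad\text{for all } M\in\cM.
\end{equation}
We ask for which families the converse holds. By Lemma~\ref{lred}, a strictly feasible family can be taken irredundant without changing the class or \eqref{direct}.

\begin{theorem}\label{t1}
Let $\cM=\{M_1,\dots,M_k\}$ be irredundant. All data satisfying \eqref{direct} are interpolable in $\cA(\cM)$ if and only if $k\leq2$. Moreover, if $k\leq2$, there is an interpolating matrix of size at most $2n$. If in addition all $M_i$ are convex, then $AX=Y$ for some $A\in\cA(\cM)$ of size $n$.
\end{theorem}

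\begin{proof}
(\underline{Sufficiency}):
Let $M_1$ have a negative $(2,2)$ entry, and put $M_2=M_1$ if $k=1$. The zeros of $q_{M_1}(1,\cdot)$ form a circle $\{c+re^{\mathrm{i}\theta}\}$ with $c\in\R$ and $r>0$. We distinguish two cases.

Suppose first that $q_{M_2}(1,\lambda)=0$ at a point $\lambda$ of this circle. For both members $M$ of $\cM$, we then have
\[
m_{11}+m_{12}\bar\lambda=-\lambda(m_{12}+m_{22}\bar\lambda).
\]
Consequently, for all $x,y,w\in\C^n$,
\begin{multline*}
q_M(x+w,y+\lambda w)=q_M(x,y)\\
+2\RE\big[(m_{12}+m_{22}\bar\lambda)\,w^*(y-\lambda x)\big].
\end{multline*}
By \eqref{direct}, both forms are nonnegative on the complex subspace
\[
\Gamma=\{(Xv+w,\,Yv+\lambda w)\mid w\perp\im(Y-\lambda X)\},
\]
where $v$ is arbitrary. The map $(x,y)\mapsto y-\lambda x$ sends $\Gamma$ onto $\im(Y-\lambda X)$ and vanishes on the pairs $(w,\lambda w)$. Hence $\dim\Gamma\geq n$. By Lemma~\ref{lgraph}, $\Gamma$ is the graph of a matrix $A_1+\mathrm{i}A_2$ with $A_1,A_2$ real. Since $X$ and $Y$ are real, $A_1X=Y$ and $A_2X=0$. The matrix
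\[
\begin{bmatrix}A_1&-A_2\\A_2&A_1\end{bmatrix}
\]
thus belongs to $\cA(\cM)$ and interpolates the data padded with $n$ zero rows. Furthermore, for real $x$,
\[
q_M(x,A_1x)+m_{22}|A_2x|^2\geq0.
\]
If both $M_i$ are convex, this shows that $A_1\in\cA(\cM)$.

Suppose next that $q_{M_2}(1,\cdot)$ has no zero on the circle. Let $T=\left[\begin{smallmatrix}1&0\\c&r\end{smallmatrix}\right]$, so that $T^\top M_1T$ is a positive multiple of $\diag(1,-1)$. Write $T^\top M_2T=\left[\begin{smallmatrix}a&b\\b&d\end{smallmatrix}\right]$. Since $a+d+2b\cos\theta$ never vanishes, $|a+d|>2|b|$. Adding the multiple of $\diag(1,-1)$ that equalizes the diagonal therefore gives a definite matrix. It follows that $M_1$ and $M_2$ are simultaneously diagonalizable by congruence. In other words, there is an invertible real $2\times2$ change of variables $(x,y)\mapsto(\hat x,\hat y)$ with
\[
q_{M_i}(x,y)=a_i|\hat x|^2+b_i|\hat y|^2,\qquad a_1>0>b_1.
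\]
By \eqref{irr}, some nonzero pair satisfies both inequalities. For this pair $\hat x\neq0$, and $s=|\hat y|/|\hat x|$ satisfies $a_i+b_is^2\geq0$ for $i=1,2$.

The transformed data have $\ker\hat X\subseteq\ker\hat Y$. Hence there is an isometry $U$ from $(\im\hat X)^\perp$ into $(\im\hat Y)^\perp$. Both forms are nonnegative on
\[
\{(\hat Xv+w,\,\hat Yv+sUw)\mid w\perp\im\hat X\},
\]
which has dimension at least $n$. Returning to the original variables and applying Lemma~\ref{lgraph}, we obtain $A\in\cA(\cM)$ with $AX=Y$.

(\underline{Necessity}):
Let $k\geq3$, and scale the $M_i$ so that $\det M_i=-1$. Any three of them form a basis of $\mathbb{S}^2$. Indeed, by \eqref{irr}, any two of the three coefficients in a linear relation have opposite signs or are both zero. This forces all three to vanish.

We use data with two columns. Put $Z_i=[x_i\ \ y_i]$ for $i=1,2$, and write the Gram matrix of $[Z_1\ \ Z_2]$ as
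\[
G(B)=\begin{bmatrix}V_1&B\\B^\top&V_2\end{bmatrix}.
\]
Every positive semidefinite matrix of this form comes from such data, and
\begin{equation}\label{Q2}
Q_M(X,Y)=\begin{bmatrix}\ip{M}{V_1}&\ip{M}{B}\\ \ip{M}{B}&\ip{M}{V_2}\end{bmatrix}.
\end{equation}
Let $\mathcal{B}=\{B\in\R^{2\times2}\mid\ip{M_1}{B}=\ip{M_2}{B}=0\}$. This is a plane containing $J$.

\emph{Step 1.} We show that, after relabeling the $M_i$, there are $V_1,V_2>0$ with
\begin{equation}\label{tight}
\ip{M_i}{V_i}=0,\quad\ip{M_j}{V_i}\geq0\quad(i=1,2,\ j\leq k),
\end{equation}
and $B_0\in\mathcal{B}$ with $G(B_0)\geq0$, for which \eqref{direct} fails.

Suppose that two of the functions $q_{M_j}(1,\cdot)$ vanish at a nonreal $\lambda\in\Omega$. Label the corresponding members $M_1$ and $M_3$. Take $V_1=V(\lambda)$, $V_2=V(\lambda_2)$, and a small $B_0\in\mathcal{B}$ with $\ip{M_3}{B_0}\neq0$. For $M=M_3$, the matrix \eqref{Q2} has a zero diagonal entry and a nonzero off-diagonal entry, as required.

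Now suppose that there is no such $\lambda$. Then
\begin{equation}\label{nov}
V>0,\ \ip{M_i}{V}=0\ \Longrightarrow\ \ip{M_j}{V}>0\quad(j\neq i).
\end{equation}
Otherwise, the first point of the segment from $V(\lambda_i)$ to $V$ at which a second inequality becomes an equality would provide such a $\lambda$.

The convex set $\{V>0\mid\ip{M_3}{V}\leq0\}$ contains $V(\lambda_3)$. By \eqref{nov}, neither $\ip{M_1}{\cdot}$ nor $\ip{M_2}{\cdot}$ vanishes on it, so both are positive there. By continuity, $\zeta^\top M_i\zeta\geq0$ for $i=1,2$ whenever $\zeta\in\R^2$ and $\zeta^\top M_3\zeta<0$. These $\zeta$ form a nonempty open set. Avoiding finitely many lines, we choose one for which $\zeta^\top M_i\zeta>0$ for $i=1,2$, and $M_1\zeta$, $M_2\zeta$ are independent.

We can then write $\zeta=\zeta_1+\zeta_2$ with $\zeta_i^\top M_i\zeta=0$. Both $\zeta_i$ are nonzero, and $\zeta_i^\top M_i\zeta_i<0$ because $M_i$ is indefinite. By \eqref{irr}, a positive combination $W$ of $V(\lambda_1)$ and $V(\lambda_2)$ satisfies $\ip{M_i}{W}=-\zeta_i^\top M_i\zeta_i$ for $i=1,2$. Put
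\[
V_i=\zeta_i\zeta_i^\top+W,\qquad B_0=\zeta_1\zeta_2^\top-W.
\]
Then $V_i>0$ and $\ip{M_i}{V_i}=0$, so \eqref{nov} gives \eqref{tight}. Also $\ip{M_i}{B_0}=\zeta_i^\top M_i\zeta=0$ for $i=1,2$, and
\[
G(B_0)=\begin{bmatrix}\zeta_1\\ \zeta_2\end{bmatrix}\begin{bmatrix}\zeta_1\\ \zeta_2\end{bmatrix}^\top+\begin{bmatrix}W&-W\\-W&W\end{bmatrix}\geq0.
\]
For $M=M_3$, the entries of \eqref{Q2} sum to $\zeta^\top M_3\zeta<0$. This completes Step 1.

\emph{Step 2.} Fix $V_1,V_2$, and let $\psi(B)=\ip{M_3}{B}$. On $\mathcal{B}$, every $\ip{M_j}{\cdot}$ is a multiple of $\psi$. By \eqref{Q2} and \eqref{tight}, for $B\in\mathcal{B}$ the direct conditions read $|\psi(B)|\leq h$, where $h$ is a constant with $0\leq h<|\psi(B_0)|$. The set
\[
\mathcal{S}=\{B\in\mathcal{B}\mid G(B)>0\}
\]
is open in $\mathcal{B}$ and contains $tB_0$ for $|t|<1$.

Put $R_i=M_iJ$ and $\iota(B)=R_1^\top BR_2$. Each $R_i$ has trace zero and determinant $-1$. Hence $R_i^2=I$, and $\iota$ is an involution. From $M_iJM_i=-J$ we obtain
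\[
\ip{M_1}{\iota(B)}=-\ip{M_2}{B},\quad\ip{M_2}{\iota(B)}=-\ip{M_1}{B},
\]
so $\iota$ preserves $\mathcal{B}$. Since $\tr(M_iV_i)=0$, the Cayley--Hamilton theorem gives $M_iV_iM_i=(\det V_i)V_i^{-1}$, and thus $R_i^\top V_iR_i=V_i$. Therefore the Gram matrix of $[Z_1R_1\ \ Z_2R_2]$ is $G(\iota(B))$, and $\iota$ preserves $\mathcal{S}$. We also have
\begin{equation}\label{twist}
\psi(J)=0,\qquad\psi(\iota(J))=-\tr(R_3R_1R_2)\neq0.
\end{equation}
The inequality holds because the trace of a triple product is a nonzero alternating form on the traceless $2\times2$ matrices, of which $R_1,R_2,R_3$ are a basis.

\emph{Step 3.} Assume that \eqref{direct} implies interpolability. Let $B\in\mathcal{S}$ with $|\psi(B)|\leq h$, and let $A$ interpolate data with Gram matrix $G(B)$. By \eqref{tight} and Lemma~\ref{ltr}, the matrix $A^\top\in\cA(\cM)$ interpolates the two pairs $Z_iR_i$. Hence $|\psi(\iota(B))|\leq h$. As $\iota$ is an involution,
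\begin{equation}\label{equiv}
|\psi(B)|\leq h\iff|\psi(\iota(B))|\leq h\qquad(B\in\mathcal{S}).
\end{equation}
If $h=0$, taking $B=\varepsilon J$ contradicts \eqref{twist}.

If $h>0$, choose $t\in(0,1)$ with $|\psi(tB_0)|=h$. For all small $\varepsilon$, the point $B_\varepsilon=tB_0+\varepsilon J$ lies in $\mathcal{S}$ and has $|\psi(B_\varepsilon)|=h$. Apply \eqref{equiv} to $B_\varepsilon$ and to its multiples by factors slightly larger than one. This yields $|\psi(\iota(B_\varepsilon))|=h$ for all small $\varepsilon$, which again contradicts \eqref{twist}.
\end{proof}

For intersecting circles, the subspace $\Gamma$ is the Friedrichs extension of a sectorial operator \cite[Ch.~VI]{kato}, after a M\"obius change of variables. The necessity part shows that no construction can go further. The obstruction is that an active constraint reveals information about $A^\top$, which \eqref{direct} ignores. It already occurs for the three standard properties.

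\begin{example}\label{e1}
Let $\mu=1$, $\beta=1/5$, $L^2=20$, and
\begin{align*}
x_1&=(1,0,0,0,0)^\top,&y_1&=(1,2,0,0,0)^\top,\\
x_2&=(0,1,3,0,0)^\top,&y_2&=(-2,1,13,5,1)^\top.
\end{align*}
Then $X^\top X=\diag(1,10)$, $Y^\top Y=\diag(5,200)$ and $X^\top Y+Y^\top X=\diag(2,80)$. The direct conditions for strong monotonicity, cocoercivity and the Lipschitz bound all hold.

Suppose that $A$ has these three properties and interpolates the data. The first two are active at $x_1$, and the last two at $x_2$. By Lemma~\ref{ltr}, $A^\top y_1=5x_1$ and $(A+A^\top)x_2=8x_2$. The first identity makes strong monotonicity active at $y_1$, so that $(A+A^\top)y_1=2y_1$. Eigenvectors of $A+A^\top$ for different eigenvalues are orthogonal, but $y_1^\top x_2=2$. The data are therefore not interpolable.
\end{example}

\section{Exact Conditions for Convex Classes}

We now remove this obstruction by means of auxiliary variables. We also allow products with $A^\top$, which occur in primal-dual methods. For such data, direct conditions fail even with two properties.

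\begin{example}\label{e2}
In $\R^3$, ask for a monotone $A$ with $\|A\|\leq1$, $Ae_1=e_2$ and $A^\top e_3=e_2$. Each pair satisfies \eqref{direct}, and both give $e_3^\top Ae_1=0$. However, Lemma~\ref{ltr} forces $A^\top e_1=-e_2$. Hence $A^\top(e_3-e_1)=2e_2$, which violates the norm bound.
\end{example}

Let $\mathcal{L}$ be the class of tuples $A=(A_1,\dots,A_g)$ of real square matrices of a common, arbitrary size such that
\[
\Lambda(A):=\Lambda_0\otimes I+\sum_{j=1}^g\big(\Lambda_j\otimes A_j+\Lambda_j^\top\otimes A_j^\top\big)\geq0.
\]
Here $\Lambda_0=\Lambda_0^\top$ and the $\Lambda_j$ are given. We assume that $\mathcal{L}$ is nonempty and that $\|A_j\|\leq\rho$ on $\mathcal{L}$.

A convex quadratic property has this form, since it is equivalent to
\[
\begin{bmatrix}m_{11}I+m_{12}(A+A^\top)&\sqrt{-m_{22}}\,A^\top\\ \sqrt{-m_{22}}\,A&I\end{bmatrix}\geq0.
\]
Several inequalities are combined block diagonally. Symmetry is expressed by $J\otimes(A-A^\top)\geq0$. Coupled constraints such as $0\leq A_j\leq LI$ and $\sum_jA_j\geq\mu I$ are therefore covered as well.

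Collect all data vectors in $Z\in\R^{n\times N}$. The interpolation requirements are
\begin{equation}\label{rel}
A_jZE_j=ZF_j,\quad A_j^\top ZE_j'=ZF_j'\quad(j=1,\dots,g),
\end{equation}
with given coefficient matrices $E_j,F_j,E_j',F_j'$.

\begin{theorem}\label{t2}
Let $G=Z^\top Z$. Some $A\in\mathcal{L}$ satisfies \eqref{rel} if and only if there are $H_1,\dots,H_g\in\R^{N\times N}$ such that, for all $j$,
\begin{gather}
\Lambda_0\otimes G+\sum_{i=1}^g\big(\Lambda_i\otimes H_i+\Lambda_i^\top\otimes H_i^\top\big)\geq0,\label{h1}\\
\begin{bmatrix}\rho G&H_j\\H_j^\top&\rho G\end{bmatrix}\geq0,\label{h2}\\
H_jE_j=GF_j,\qquad H_j^\top E_j'=GF_j'.\label{h3}
\end{gather}
\end{theorem}

\begin{proof}
(\underline{Sufficiency}):
Take any $A^0\in\mathcal{L}$ and a unit vector $e$. The scalars $a_j=e^\top A_j^0e$ satisfy $\Lambda(a)\geq0$. With $\Pi=ZZ^\dagger$, define
\[
A_j=(Z^\dagger)^\top H_jZ^\dagger+a_j(I-\Pi).
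\]
Let $P$ be the left side of \eqref{h1}. Since $(Z^\dagger)^\top GZ^\dagger=\Pi$,
\[
\Lambda(A)=(I\otimes Z^\dagger)^\top P(I\otimes Z^\dagger)+\Lambda(a)\otimes(I-\Pi)\geq0.
\]
By \eqref{h2}, $H_j$ and $H_j^\top$ vanish on $\ker Z$. Hence $H_jZ^\dagger Z=H_j$, and \eqref{h3} gives
\[
A_jZE_j=(Z^\dagger)^\top H_jE_j=(Z^\dagger)^\top GF_j=ZF_j.
\]
The transposed relations follow in the same way.

(\underline{Necessity}):
Take $H_j=Z^\top A_jZ$. Then \eqref{h1} and \eqref{h2} follow by congruence from $\Lambda(A)\geq0$ and $\|A_j\|\leq\rho$. Multiplying \eqref{rel} by $Z^\top$ gives \eqref{h3}.
\end{proof}

Compression to a finite-dimensional subspace is a standard device in matrix convexity. Helton, Klep and McCullough \cite{hkm} used it to obtain exact certificates for polynomial inequalities on LMI domains. Conditions \eqref{h1}--\eqref{h3} are jointly linear in $G$ and the $H_j$. They can therefore be combined with interpolation conditions for other, possibly nonlinear, components of an algorithm.

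\begin{corollary}\label{cpep}
Consider maximizing a linear function of $Z^\top Z$ over all dimensions $n$, all $A\in\mathcal{L}$, and all $Z$ satisfying \eqref{rel} and given LMI constraints on $Z^\top Z$. The optimal value equals that of the SDP in $(G,H_1,\dots,H_g)$ obtained by replacing $Z^\top Z$ by $G\geq0$, and \eqref{rel} by \eqref{h1}--\eqref{h3}.
\end{corollary}
\begin{proof}
Every $G\geq0$ is a Gram matrix, so Theorem~\ref{t2} applies in both directions.
\end{proof}

This covers fixed-step methods that use products with $A_j$ and $A_j^\top$. It also covers resolvent steps, since $y=(I+\alpha A_j)^{-1}x$ means $\alpha A_jy=x-y$.

\section{Including Nonconvex Properties}

Compression does not preserve a lower bound on singular values, so nonconvex properties need another argument. We return to a single matrix and a strictly feasible family $\cM$. Let $Z=[X\ \ Y\ \ X'\ \ Y']$, where we seek $AX=Y$ and $A^\top X'=Y'$. Let $E,F,E',F'$ be the matrices that select these four blocks of $Z$.

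\begin{definition}[Approximate interpolability]
The data $Z$ are \emph{approximately interpolable} in $\cA(\cM)$ if, for every $\varepsilon>0$, there are an $A\in\cA(\cM)$ and an isometric copy $\tilde Z$ of $Z$ such that
\begin{equation}\label{err}
\|A\tilde ZE-\tilde ZF\|\leq\varepsilon,\qquad\|A^\top\tilde ZE'-\tilde ZF'\|\leq\varepsilon.
\end{equation}
\end{definition}

We enlarge the data by unknown products with $A$ and $A^\top$. For each word $w$ of length $|w|\leq\ell$ in two letters $\mathsf{a},\mathsf{b}$, let $Z_w$ be a real matrix. All $Z_w$ have the same size, and $Z_\emptyset$ is an isometric copy of $Z$. Form the block rows
\[
W=[Z_w]_{|w|<\ell},\ \ W_{\mathsf{a}}=[Z_{\mathsf{a}w}]_{|w|<\ell},\ \ W_{\mathsf{b}}=[Z_{\mathsf{b}w}]_{|w|<\ell}.
\]
We say that \emph{level $\ell$ is feasible} if the $Z_w$ can be chosen so that, for all $M\in\cM$,
\begin{gather}
Q_M(W,W_{\mathsf{a}})\geq0,\qquad Q_M(W,W_{\mathsf{b}})\geq0,\label{l1}\\
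W^\top W_{\mathsf{a}}=W_{\mathsf{b}}^\top W,\label{l2}\\
Z_{\mathsf{a}}E=Z_\emptyset F,\qquad Z_{\mathsf{b}}E'=Z_\emptyset F'.\label{l3}
\end{gather}
These are LMIs and linear equations in the joint Gram matrix of the $Z_w$.

\begin{theorem}\label{t3}
Let $\cM$ be strictly feasible. The data $Z$ are approximately interpolable in $\cA(\cM)$ if and only if every level is feasible. Moreover, there is a constant $c$, depending only on $\cM$, such that feasibility of level $\ell\geq1$ implies \eqref{err} with $\varepsilon=c\|Z\|/\ell$ for some $A\in\cA(\cM)$ and some isometric copy $\tilde Z$.
\end{theorem}

\begin{proof}
(\underline{Sufficiency}):
We prove the quantitative statement. Write $\lambda_0=a+\mathrm{i}b$ and $T=\left[\begin{smallmatrix}1&0\\a&b\end{smallmatrix}\right]$. Replace each pair $(x,y)$ by $(x,(y-ax)/b)$, and each $M$ by $T^\top MT$. This matrix has trace $q_M(1,\lambda_0)>0$. The substitution changes the errors in \eqref{err} by the factor $b$ only. After scaling, we may therefore assume that $\tr M=2$ for all $M\in\cM$, so that
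\begin{multline}\label{norm}
q_M(x,y)=|x|^2+|y|^2\\
+\tfrac12(m_{11}-m_{22})(|x|^2-|y|^2)+2m_{12}x^\top y.
\end{multline}
Let $\rho$ be as in \eqref{rho} for this normalized family.

\emph{Step 1: compression.} Let $\mathcal{K}_j$ be the span of the columns of all $Z_w$ with $|w|\leq j$, and put $\mathcal{H}=\mathcal{K}_{\ell-1}$. The substitution above does not change these spaces. By \eqref{l1} and \eqref{rho}, the equations $A_{\mathsf{a}}W=W_{\mathsf{a}}$ and $A_{\mathsf{b}}W=W_{\mathsf{b}}$ define linear maps on $\mathcal{H}$ of norm at most $\rho$. Both send $\mathcal{K}_j$ into $\mathcal{K}_{j+1}$.

Let $\hat A$ be $A_{\mathsf{a}}$ followed by the orthogonal projection onto $\mathcal{H}$. By \eqref{l2}, $\hat A^\top$ is obtained from $A_{\mathsf{b}}$ in the same way. Hence $\hat A$ is block tridiagonal with respect to the layers $\mathcal{K}_j\ominus\mathcal{K}_{j-1}$, $0\leq j<\ell$, where $\mathcal{K}_{-1}=\{0\}$. All data vectors lie in layer $0$. By \eqref{l3}, $\hat A$ interpolates them exactly.

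The vector $(A_{\mathsf{a}}-\hat A)x$ is orthogonal to $\mathcal{H}$. It depends only on the component $x_{\ell-1}$ of $x$ in the last layer. Therefore
\[
q_M(x,\hat Ax)=q_M(x,A_{\mathsf{a}}x)-m_{22}|(A_{\mathsf{a}}-\hat A)x|^2\geq-\kappa|x_{\ell-1}|^2,
\]
where $\kappa=\rho^2\max_{M\in\cM}\max\{m_{22},0\}$. The same bound holds for $\hat A^\top$.

On $\mathcal{H}\oplus\mathcal{H}$, define
\[
D=\begin{bmatrix}\hat A&0\\0&\hat A^\top\end{bmatrix},\qquad K=\begin{bmatrix}0&-I\\I&0\end{bmatrix}.
\]
Both $K$ and $KD$ are skew-symmetric. Writing $\xi_j$ for the component of $\xi$ in the two copies of layer $j$, we have
\begin{equation}\label{defect}
q_M(\xi,D\xi)\geq-\kappa|\xi_{\ell-1}|^2.
\end{equation}

\emph{Step 2: a deformation of the graph.} Given $f_0,\dots,f_{\ell-1}>0$, define $\tau_j$ by $\sinh2\tau_j=f_j$, and put $d_j=\sqrt{1+f_j^2}$. Let $C$ and $S$ act on layer $j$ as multiplication by $\cosh\tau_j$ and $\sinh\tau_j$. They commute with $K$, and $C^2-S^2=I$. For $\eta=D\xi$, put
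\begin{equation}\label{pr}
p=C\xi+SK\eta,\qquad r=C\eta-SK\xi.
\end{equation}
The map $(\xi,\eta)\mapsto(p,r)$ is invertible, and its inverse is obtained by replacing $S$ by $-S$. Since $CSK$ is skew-symmetric,
\[
|p|^2-|r|^2=|\xi|^2-|\eta|^2,\qquad p^\top r=\xi^\top\eta.
\]
By \eqref{norm}, we thus have $q_M(p,r)=q_M(\xi,\eta)+e$ for every $M\in\cM$, where
\begin{align*}
e&=|p|^2+|r|^2-|\xi|^2-|\eta|^2\\
&=\sum_j(d_j-1)(|\xi_j|^2+|\eta_j|^2)+2\sum_jf_j\,\xi_j^\top KD\xi.
\end{align*}
The matrix $KD$ is skew-symmetric and block tridiagonal, with norm at most $\rho$. The last term therefore equals
\[
2\sum_{j=0}^{\ell-2}(f_{j+1}-f_j)\,\xi_{j+1}^\top KD\xi_j.
\]
For an increasing sequence $f_{-1},\dots,f_\ell$, it follows that
\begin{equation}\label{eb}
e\geq\sum_{j=0}^{\ell-1}\big[d_j-1-\rho(f_{j+1}-f_{j-1})\big]|\xi_j|^2.
\end{equation}

\emph{Step 3: choice of the profile.} Let $\phi=2\kappa+2$, $\nu=\max\{2,12\rho\}$, and
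\[
f_j=\frac{\phi\nu}{\nu+\ell-1-j},\qquad-1\leq j\leq\ell.
\]
For $0\leq j<\ell$, the denominator is at least $2$ and $f_j\leq\phi$. Hence
\[
\rho(f_{j+1}-f_{j-1})\leq\frac{3\rho f_j^2}{\phi\nu}\leq\frac{f_j^2}{4\phi},
\qquad d_j-1\geq\frac{f_j^2}{f_j+2}\geq\frac{f_j^2}{2\phi}.
\]
Every coefficient in \eqref{eb} is thus at least $(d_j-1)/2$. For $j=\ell-1$, this is at least $(\phi-1)/2\geq\kappa$. Together with \eqref{defect}, we obtain $q_M(p,r)\geq0$ for all $\xi$ and all $M\in\cM$. By Lemma~\ref{lgraph}, the pairs $(p,r)$ form the graph of a matrix $A\in\cA(\cM)$ on $\mathcal{H}\oplus\mathcal{H}$.

\emph{Step 4: the error.} Embed the data in the first copy of $\mathcal{H}$. For a pair $(x,y)$ from $(X,Y)$, or a linear combination of such pairs, take $\xi=(x,0)$ and $\eta=(y,0)$. Both lie in layer $0$, and $Ap=r$ becomes
\[
A\xi-\eta=-\tanh(\tau_0)\,(K\xi+AK\eta).
\]
Since $\tanh\tau_0\leq f_0/2\leq\phi\nu/(2\ell)$, the error is at most $\phi\nu(1+\rho^2)|x|/(2\ell)$.

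For a transposed pair $(x',y')$, take $\xi'=(x',0)$ and $\eta'=(y',0)=D^\top\xi'$. Put $p'=C\xi'-SK\eta'$ and $r'=C\eta'+SK\xi'$. For all $(p,r)$ as in \eqref{pr},
\[
p'^\top r-r'^\top p=\xi'^\top\eta-\eta'^\top\xi=0.
\]
Hence $A^\top p'=r'$, and the same error bound follows.

(\underline{Necessity}):
Fix $\ell$, and take $A$ and $\tilde Z$ satisfying \eqref{err}. Let $Z_w=w(A,A^\top)\tilde Z$, where $\mathsf{a}$ stands for $A$ and $\mathsf{b}$ for $A^\top$. Then \eqref{l2} holds, \eqref{l1} holds by Lemma~\ref{ltr}, and \eqref{l3} holds up to $\varepsilon$. By \eqref{rho}, the joint Gram matrices are bounded independently of $\varepsilon$. Any limit point as $\varepsilon\to0$ shows that level $\ell$ is feasible.
\end{proof}

Conditions \eqref{l1}--\eqref{l3} are a noncommutative moment relaxation in the sense of \cite{hm,npa}. The general theory of such relaxations produces, in the limit, operators on a possibly infinite-dimensional space. Theorem~\ref{t3} produces from each level a finite matrix that satisfies all constraints exactly. Letting a transformation vary slowly across the layers is in the spirit of Berg's technique for weighted shifts \cite{berg}.

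\begin{remark}
Some nonconvex families still have a single exact test. Suppose that $q_M(1,\lambda)<0$ for all $M\in\cM$ at one real $\lambda$. In the variables $(y-\lambda x,\,x)$, every member of $\cM$ becomes convex. Theorem~\ref{t2} then applies to $(A-\lambda I)^{-1}$, and Lemma~\ref{lgraph} recovers $A$.
\end{remark}

\section{Example: The Worst Case of GMRES}

For $0<\mu<L$, let $\mathcal{P}$ be the class of real matrices with $A+A^\top\geq2\mu I$ and $\|A\|\leq L$. Let $P_s$ be the set of real polynomials of degree at most $s$ with $p(0)=1$. The worst relative residual after $s$ steps of GMRES is
\[
\gamma_s=\sup_{A\in\mathcal{P},\ |b|=1}\ \min_{p\in P_s}|p(A)b|.
\]
Elman's bound \cite{ees} states that $\gamma_s\leq(1-\mu^2/L^2)^{s/2}$. Beckermann, Goreinov and Tyrtyshnikov \cite{bgt} improved the asymptotic rate, at the price of a constant factor. Theorem~\ref{t1} gives the exact value for every $s$.

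Index $G\in\mathbb{S}^{s+1}$ by $0,\dots,s$. Let $G_{--}$, $G_{-+}$ and $G_{++}$ be its $s\times s$ submatrices, where $-$ selects the indices $0,\dots,s-1$ and $+$ selects $1,\dots,s$.

\begin{corollary}\label{cg}
The number $\gamma_s^2$ is the largest $t\geq0$ for which some $G$ satisfies $G_{00}=1$, $G\geq t\,e_0e_0^\top$, and
\begin{equation}\label{gm}
G_{-+}+G_{-+}^\top\geq2\mu G_{--},\qquad G_{++}\leq L^2G_{--}.
\end{equation}
Moreover, $\gamma_s=\inf_{p\in P_s}\sup_{A\in\mathcal{P}}\|p(A)\|$, and $\gamma_2=1-\mu/L$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t1} to the first $s$ and the last $s$ columns of a factor of $G$. It shows that the Gram matrices of $[b\ \ Ab\ \cdots\ A^sb]$, with $A\in\mathcal{P}$ and $|b|=1$, are exactly the $G\geq0$ with $G_{00}=1$ that satisfy \eqref{gm}. These form a compact convex set.

Identify $p$ with its coefficient vector, so that $|p(A)b|^2=p^\top Gp$. This is at least $t$ on $P_s$ if and only if $G\geq t\,e_0e_0^\top$, which proves the first claim. The function $p^\top Gp$ is linear in $G$ and convex in $p$, so the minimax theorem gives the second.

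For the last claim, scale to $L=1$ and take $p(z)=1-(1+\mu)z+z^2$. Expanding both sides verifies that
\begin{align*}
&(1-\mu)^2I-p(A)^\top p(A)\\
&\quad=(I-A)^\top(A+A^\top-2\mu I)(I-A)\\
&\qquad+(A-\mu I)^\top(I-A^\top A)(A-\mu I).
\end{align*}
Hence $\gamma_2\leq1-\mu$.

Conversely, let $A\in\mathcal{P}$ be a normal $3\times3$ matrix with eigenvalues $\mu,\lambda,\bar\lambda$, where $\lambda=\mu+\mathrm{i}\sqrt{1-\mu^2}$. Choose a unit vector $b$ whose component along the real eigenvector has squared norm $1/(1+\mu)$. We have $p(\mu)=1-\mu$ and $p(\lambda)=-(1-\mu)\lambda$. Thus $|p(A)b|=1-\mu$, and
\[
(p(A)b)^\top A^jb=\frac{1-\mu}{1+\mu}\big(\mu^j-\mu\RE\lambda^{j-1}\big)=0
\]
for $j=1,2$. So $p(A)b$ is the GMRES residual, and $\gamma_2\geq1-\mu$.
\end{proof}

Thus GMRES restarted every two steps reduces the residual by at least the factor $1-\mu/L$ per cycle, and this constant is attained on a single cycle. Elman's bound gives $1-\mu^2/L^2$. For an individual matrix, worst-case GMRES can be much smaller than $\min_{p\in P_s}\|p(A)\|$ \cite{toh}. Corollary~\ref{cg} shows that the two quantities have the same supremum over $\mathcal{P}$.

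\section{Conclusions}

We have characterized interpolation by linear operators with several quadratic properties. The individual conditions combine exactly for up to two irredundant properties, and never for more. Any number of convex properties can be handled exactly by LMIs with auxiliary variables, also when products with the transpose occur. Arbitrary quadratic properties are handled by a sequence of LMIs with an explicit error bound.

Two questions are not settled here. For general nonconvex families, the LMIs of Theorem~\ref{t3} grow exponentially with the level, and we do not know whether one finite exact test exists. Our constructions also rely on linearity, so they do not resolve the corresponding problem for nonlinear operators.

\end{document}
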